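# Solving Large Rubik's Cubes within Any Constant Factor of Optimal is NP-hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that it is NP-hard to approximate, within any constant factor, the fewest moves needed to solve a given $n\times n\times n$ Rubik's Cube. This answers a 2011 question of Demaine, Demaine, Eisenstat, Lubiw, and Winslow. Under a standard cryptographic assumption, such as the hardness of factoring, we show that no polynomial-time algorithm achieves even a factor of $n^{1-\varepsilon}$, for any $\varepsilon>0$. This exponent is tight: we give a polynomial-time solver that is within a factor of $O(n/\lg n)$ of optimal on every configuration. The NP-hardness result extends to the $n\times n\times 1$ cube. The cryptographic result extends to the Wide Turn Metric, where the complexity of exact solving had been left open.

## 1 Introduction

There are two ways to judge a Rubik's Cube solver. The first compares its move count with God's number, the length of an optimal solution for the hardest configuration. God's number is 20 for the $3\times3\times3$ cube in the half-turn metric [20]. For the $n\times n\times n$ cube, Demaine, Demaine, Eisenstat, Lubiw, and Winslow [5] proved that it is $\Theta(n^2/\lg n)$. Mrzyglocki, Rokicki, Perroni-Scharf, and Demaine [14] recently gave a linear-time solver that is within a factor of $2.37+o(1)$ of the counting lower bound, and hence of the optimum on almost all configurations.

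The second standard compares the move count with the optimum for the configuration at hand, which we denote OPT. Demaine, Eisenstat, and Rudoy [6] showed that computing OPT exactly is NP-hard. This leaves the question raised in [5]: can a polynomial-time solver come within a constant factor of OPT on *every* configuration, as is possible for the $(n^2-1)$-puzzle [16]? And if not, what is the best possible factor?

### 1.1 Our Results

The answer to the first question is no, unless P = NP.

**Theorem 1 (NP-hardness).**

(a) *For every constant $f$, it is NP-hard to approximate* OPT *within a factor of $f$.*

(b) *There is a constant $c>0$ such that no polynomial-time algorithm approximates* OPT *within $(\lg n)^c$, unless SAT on formulas of size $\ell$ has a randomized algorithm running in time $\ell^{O(\lg\lg\ell)}$.*

*Both statements hold for the $n\times n\times n$ cube and for the $n\times n\times1$ cube.*

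The next two theorems answer the second question for the $n\times n\times n$ cube, up to lower-order factors. The lower bound assumes pseudorandom functions in $\mathrm{NC}^1$ (defined in Section 4). These exist if factoring Blum integers is hard on average, or if the decisional Diffie–Hellman assumption holds [15].

**Theorem 2 (Near-linear hardness).** *If pseudorandom functions in $\mathrm{NC}^1$ exist, then for every $\varepsilon>0$, no randomized polynomial-time algorithm approximates* OPT *within $n^{1-\varepsilon}$. If they are subexponentially secure, the factor improves to $n/\lg^{c}n$ for some constant $c$. Both statements also hold in the Wide Turn Metric.*

**Theorem 3 (Approximation algorithm).** *A deterministic polynomial-time algorithm solves every configuration in $O(\mathrm{OPT}\cdot n/\lg n)$ moves.*

Our hard instances write a binary matrix onto the center cubies. We show that the cube can evaluate shallow circuits on all entries of this matrix in parallel. Conversely, each entry is determined by how two small sets of moves interleave. The first fact leads quickly to Theorem 2. Theorem 1 needs both, and takes most of the work.

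### 1.2 Prior Work

The reduction in [6] starts from Hamiltonian cycles in grid graphs and concerns the exact optimum. To our knowledge, no constant factor greater than 1 was previously ruled out. That paper also asks about the complexity of the Wide Turn Metric. Applying one commutator to a whole rectangle of orbits, and covering a pattern by thin strips, are techniques from [5], refined in [14].

Theorem 2 combines Barrington's simulation of circuits by commutators [2] with the natural-proofs argument of Razborov and Rudich [19]. The latter has been applied to minimizing circuits [12], branching programs [17], and communication protocols [13]. It does not give NP-hardness, which for exact communication complexity was proved only recently [10].

For Theorem 1 we borrow from Hirahara's work on partial functions [9] the idea of giving each label a random key, and decoding a labeling from the keys that a short description knows. Our coherent pairs resemble Ilango's ciphertexts that decode to a common value under different keys [11]. We also use a subspace version of the density-restoring partition of Göös, Lovett, Meka, Watson, and Zuckerman [8], the standard discrepancy bound for inner product [4], and an Occam's razor argument [3]. The new step is a sparse sampling construction that works on a fully colored cube, without an oracle, and produces an unbounded gap.

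## 2 Common Definitions

Write $\lg$ for $\log_2$ and $[t]$ for $\{1,\dots,t\}$. Let $m=\lfloor n/2\rfloor-1$. Along each axis we label the layers
$$-\infty,\,-m,\dots,-1,\,(0),\,1,\dots,m,\,\infty,$$
where layer $0$ exists only for odd $n$.

A ***move*** turns one layer by a multiple of $90^\circ$; this is the Slice Turn Metric. A move of layer $\pm i$ with $i\in[m]$ has ***index*** $i$, and a move of layer $\pm\infty$ is an ***outer turn***. In the ***Wide Turn Metric***, a move turns any block of consecutive layers that includes an outer layer. Allowing only quarter turns changes move counts by a factor of at most 2, and does not affect our theorems.

Move sequences and products of permutations are read from left to right. We write $P'$ for the inverse of a sequence $P$, and $[P,Q]=P\,Q\,P'\,Q'$.

A configuration is ***solved*** if each face has a single color. All inputs are assumed solvable. An algorithm ***approximates OPT within $f$*** if it outputs a number between $\mathrm{OPT}$ and $f\cdot\mathrm{OPT}$. Our lower bounds therefore apply even if no solution has to be produced.

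A move acts on the stickers of its layer as one of the 24 rotations of the cube, which permute coordinates and change their signs. The ***indices*** of a sticker are the elements of $[m]$ among the absolute values of its coordinates. There are at most two, and they never change.

For distinct $i,j\in[m]$, let $p_{ij}$ be the sticker position at $(i,j,\infty)$ on the top face. Its 24 images under the rotations form the ***orbit*** $O(i,j)$. The stickers with indices $i$ and $j$ are exactly those of $O(i,j)$ and $O(j,i)$. We give the position $\theta(p_{ij})$ the ***name*** $\theta$, so all orbits share the same 24 names.

The face containing a name does not depend on $(i,j)$. The permutation of names that a move induces on $O(i,j)$ depends only on its axis, side, and angle, and on whether it has index $i$, has index $j$, or is an outer turn. All other moves fix $O(i,j)$ pointwise.

## 3 Computing Matrices with Rubik's Cubes

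### 3.1 From matrices to move sequences

The following lemma is essentially from [5]. We include a proof that needs no computer search.

**Lemma 1 (Rectangles).** *Let $X,Y\subseteq[m]$ be disjoint, and let $g\in A_{24}$ be an even permutation of the names. Some sequence of $O(|X|+|Y|)$ moves acts as $g$ on every $O(i,j)$ with $(i,j)\in X\times Y$, and fixes all other stickers.*

*Proof.* Assume that $X$ and $Y$ are nonempty. Let $\rho$ be a quarter rotation about the $x$-axis, and let $\upsilon(x,y,z)=(y,-x,z)$. Let $P$ turn each layer $x\in X$ by $\rho^{-1}$, let $Q$ turn each layer $x\in Y$ by $\rho^{-1}$, and let $T$ turn the top layer by $\upsilon$.

The sequence $Q^*=T\,Q\,T'$ displaces the stickers in the top layer with $y\in Y$, and those outside it with $x\in Y$. Because $X\cap Y=\emptyset$, the positions displaced by both $P$ and $Q^*$ are exactly the $p_{ij}$ with $(i,j)\in X\times Y$.

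Permutations with disjoint supports commute. If two supports meet in one point, the commutator is a 3-cycle on that point and its two preimages. Hence $[P,Q^*]$ acts on every targeted orbit as the same 3-cycle, on the names $\{1,\rho,\rho\circ\upsilon\}$, and fixes everything else.

Rotating the whole sequence by $\theta$ gives a 3-cycle on $\{\theta,\theta\circ\rho,\theta\circ\rho\circ\upsilon\}$ in the same orbits. Since $\rho$ and $\upsilon$ generate the rotation group, these triples form a connected hypergraph on the 24 names. Such a family of 3-cycles generates $A_{24}$, so $g$ is a product of boundedly many of them. ∎

Fix five names on five different faces. They determine subgroups $A_4\subset A_5\subset A_{24}$. In this $A_4$, fix an involution $\alpha$ and a 3-cycle $\beta$, and put $\tau=[\alpha,\beta]\ne1$.

Let $M$ be an $N\times N$ binary matrix, and let $n=4N+2$. Entry $(i,j)$ corresponds to the orbit $O(i,N+j)$. A move sequence ***performs $g^M$*** if it acts as $g^{M_{ij}}$ on each of these orbits and fixes all other stickers. We define $\mathrm{Cube}(M)$ as the result of performing $\tau^M$ on a solved cube. It is solvable by Lemma 1, and the inverse of any sequence performing $\tau^M$ solves it.

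Commutators compute entrywise conjunctions:
$$\text{if $P$ performs $g^{M}$ and $Q$ performs $\hat g^{\hat M}$, then $[P,Q]$ performs $[g,\hat g]^{M\wedge\hat M}$.}\tag{1}$$

### 3.2 From move sequences to programs

Fix a group $\Gamma$ of order at most $24!$ and a subgroup $\Gamma_0$. A ***program*** is a sequence of ***instructions***. Each instruction consists of an element of $\Gamma$ and an ***owner***, which is a row or a column.

To evaluate entry $(i,j)$, multiply in order the elements of all instructions owned by row $i$ or column $j$. The entry is $0$ if the product lies in $\Gamma_0$, and $1$ otherwise.

For the $n\times n\times n$ cube, take $\Gamma=S_{24}$. Let $\Gamma_0$ be the stabilizer of the partition of the names into six faces.

**Lemma 2 (Solutions are programs).** *If $\mathrm{Cube}(M)$ can be solved in $L$ moves, then a program with at most $L$ instructions computes $M$.*

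*Proof.* Invert the solution, so that it leads from a solved cube to $\mathrm{Cube}(M)$. A move of index $i\le N$ induces one permutation $g$ on all orbits of row $i$, and fixes the other rows. A move of index $N+j$ does the same for column $j$. For each such move, create an instruction with that owner and with element $f^{-1}gf$, where $f$ is the product of the permutations induced by all later outer turns.

The total permutation on $O(i,N+j)$ equals the product of all outer turns, followed by the program's product for entry $(i,j)$. The first factor lies in $\Gamma_0$. So the program outputs $0$ exactly when the orbit ends with a single color on each face. By the choice of $\tau$, this happens exactly when $M_{ij}=0$. ∎

### 3.3 The $n\times n\times1$ cube

Here a move flips a row or a column. Take $n=2N+2$, and let entry $(i,j)$ correspond to the four cubies $(\pm i,\pm j)$. A flip that meets this orbit transposes two adjacent corners of it. The position of a cubie determines its orientation: it is upside down exactly when it has changed diagonals.

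Let $P$ flip the rows in $X$ and $Q$ the columns in $Y$. Then $[P,Q]$ is a 3-cycle on each orbit in $X\times Y$, and is trivial elsewhere. The four choices of signs for the rows and columns generate $A_4$. Thus Lemma 1 holds for $g\in A_4$ and all rectangles.

Choose $\alpha$ and $\beta$ so that $\tau$ exchanges the two diagonals. Take $\Gamma=S_4$, and let $\Gamma_0$ preserve each diagonal. Then Lemma 2 holds with $L+n$ instructions. The extra $n$ flips turn the puzzle over if the solution leaves it upside down.

These are the only facts about the puzzle used in Section 5.

## 4 Near-Linear Hardness from Pseudorandom Functions

We prove Theorem 2 first, because it is the simpler application of Section 3.

A family of ***pseudorandom functions in $\mathrm{NC}^1$*** is a distribution over functions $F:\{0,1\}^\lambda\to\{0,1\}$, for each $\lambda$, with two properties. First, every $F$ has a fan-in-two circuit of depth $O(\lg\lambda)$. Second, no probabilistic $\mathrm{poly}(\lambda)$-time algorithm with oracle access distinguishes $F$ from a uniformly random function with nonnegligible advantage. The family is ***subexponentially secure*** if this remains true for time $2^{\lambda^\delta}$, for some $\delta\in(0,1]$.

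**Lemma 3 (Circuits on the cube).** *Suppose that $M_{ij}=F(a_i,b_j)$, where $a_i,b_j$ are arbitrary bit strings and $F$ is a circuit of two-input NAND gates of depth $\Delta$. Then $\mathrm{Cube}(M)$ can be solved in $O(5^\Delta N)$ moves.*

*Proof.* We show by induction that, for every $g\in A_5$, we can perform $g^M$ using at most $5^\Delta$ rectangle sequences from Lemma 1 or their inverses. The matrix of an input bit or a constant is a single rectangle.

Now let $M=\neg(M_1\wedge M_2)$. Every element of $A_5$ is a commutator, so write $g^{-1}=[g_1,g_2]$. By (1), the commutator of the sequences for $g_1^{M_1}$ and $g_2^{M_2}$ performs $(g^{-1})^{M_1\wedge M_2}$. Then apply $g$ on the full rectangle. This uses at most $4\cdot5^{\Delta-1}+1\le5^\Delta$ rectangles. ∎

**Lemma 4 (Random matrices).** *For uniformly random $M$, with probability $1-o(1)$, solving $\mathrm{Cube}(M)$ takes more than $N^2/(3\lg n)$ moves in either metric.*

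*Proof.* Each step has at most $9n^2$ choices, including doing nothing. So there are at most $2^{(2/3+o(1))N^2}$ sequences of the stated length. Each solves at most $6!$ configurations, whereas the $2^{N^2}$ matrices give distinct configurations. ∎

*Proof of Theorem 2.* Choose a constant $a$ such that the pseudorandom functions have NAND circuits with $5^\Delta\le\lambda^a$. Let $b=\lceil(2a/\varepsilon)\lg\lambda\rceil$ and $N=2^b$. Given an oracle $F$, define $M_{ij}$ as its value on the $b$-bit encodings of $i$ and $j$, padded with zeros. Run the assumed approximation algorithm on $\mathrm{Cube}(M)$. This takes $\mathrm{poly}(\lambda)$ time.

If $F$ is pseudorandom, Lemma 3 gives $\mathrm{OPT}=O(N^{1+\varepsilon/2})$, so the output is $O(N^{2-\varepsilon/2})$. This also holds in the Wide Turn Metric, where a slice move costs at most two moves. If $F$ is uniformly random, Lemma 4 shows that the output exceeds $N^2/(3\lg n)$ with high probability. We have distinguished the two cases, a contradiction. For a randomized algorithm, first reduce its error by taking the median of repeated runs.

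Under subexponential security, take $b=\lceil\lambda^{\delta/2}\rceil$ instead. The test runs in time $2^{O(\lambda^{\delta/2})}$, and pseudorandom instances have $\mathrm{OPT}=O(N\lg^{2a/\delta}N)$. This rules out the factor $n/\lg^c n$ with $c=2a/\delta+2$. ∎

## 5 NP-Hardness within Every Constant Factor

The reduction must write down a matrix without knowing a solution to the NP-hard instance, and yet any solution must give a short way to compute that matrix. To arrange this, we give each row and column one vector per possible label. We then keep only blocks of entries on which all locally valid choices of labels give the same inner products.

With a valid labeling, a solver needs just one vector per row and column. The kept blocks are sparse, so masking out the rest is cheap. The difficult direction is to show that *every* short move sequence reveals a good labeling.

### 5.1 Label Cover and parameters

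A ***Label Cover*** instance is a simple $D$-regular bipartite graph $(U,V,E)$ with a map $\pi_e:[D]\to[D]$ on each edge. A labeling $\sigma:U\cup V\to[D]$ ***satisfies*** the edge $e=uv$ if $\pi_e(\sigma(u))=\sigma(v)$.

**Fact (Label Cover [1, 7, 18]).** *There is a constant $\kappa\in(0,1]$ with the following property. For every $D=15^r$, a formula of size $\ell$ can be converted deterministically, in time $\ell^{O(r)}$, into a Label Cover instance. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $D^{-\kappa}$ fraction of them.*

This is the $r$-fold parallel repetition of the clause–variable game for 3SAT-5, which has degrees $3^r,5^r$ and alphabet sizes $7^r,2^r$. To obtain our form, replace each left vertex by $3^r$ copies and each right vertex by $5^r$ copies. Then pad the left alphabet with duplicate labels and the right alphabet with unused labels. These operations preserve the optimal fraction of satisfied edges.

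Throughout this section, $D$ is sufficiently large and all implied constants are independent of $D$. We use the following parameters.

| Parameter | Value | Role |
|---|---|---|
| $s$ | $D^2$ | side of a block |
| $h$ | $Ds^2=D^5$ | number of bits in $D$ blocks |
| $d$ | $D^6$ | average degree of a gadget |
| $k$ | $Dd=D^7$ | length of a vector |
| $R$ | $2^{kDs}=2^{D^{10}}$ | number of keys |
| $C$ | $\lfloor D^{\kappa/3}\rfloor$ | approximation gap |
| $w$ | $100Cks$ | instructions in a sketch |
| $B$ | $44w\lceil\lg D\rceil$ | bits in a sketch |
| $q$ | $2B/k+2$ | bound on the number of pivots |

For large $D$ these satisfy $w\le D^{10}$, $B\le D^{10}/100$, and $q=O(Cs\lg D)$.

### 5.2 Keys and what a short message knows about them

A ***key*** is a tuple $x=(x_1,\dots,x_D)$ of $k\times s$ matrices over $\mathbb F_2$. We also view it as one matrix with columns $x_{a,i}$, indexed by $(a,i)\in[D]\times[s]$. Let $\mathcal K$ be the set of all $R$ keys, and let $\mu$ be the uniform measure on $\mathcal K$.

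The next lemma says that a $B$-bit message about $x$ leaves the linear combination $x\xi$ unpredictable for all $\xi$ outside a small subspace.

**Lemma 5 (Spread pieces).** *For every $\phi:\mathcal K\to\{0,1\}^B$, there are disjoint sets, called **pieces**, that cover $\mathcal K$ up to measure $2^{-k}$ and on each of which $\phi$ is constant. Each piece $S$ has a subspace $W_S\subseteq\mathbb F_2^{[D]\times[s]}$ of dimension at most $q$ such that*
$$\Pr_{x\in S}[x\xi=z]\le2^{-k/2}\qquad\text{for all }\xi\notin W_S\text{ and }z\in\mathbb F_2^k.$$

*Proof.* Process each fiber of $\phi$ separately, and let $Z$ be its part not yet covered. While $\mu(Z)>2^{-B-k}$, choose a subspace $W$ of maximum dimension for which some $S\subseteq Z$ has these two properties:

- $|S|\ge2^{-k\dim W/2}|Z|$;
- for each $\xi\in W$, the vector $x\xi$ is the same for all $x\in S$.

The zero subspace qualifies, so a choice exists. Remove $S$ as a piece and set $W_S=W$.

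If the required inequality failed for some $\xi$ and $z$, then $W+\langle\xi\rangle$ would qualify, using $\{x\in S:x\xi=z\}$. This contradicts maximality. Furthermore,
$$2^{-k\dim W/2}\,2^{-B-k}\le\mu(S)\le2^{-k\dim W},$$
which gives $\dim W\le q$. The uncovered parts of the at most $2^B$ fibers have total measure at most $2^{-k}$. ∎

Fix one such decomposition for each $\phi$, and fix an order on $[D]\times[s]$. The ***pivots*** of a subspace are the first nonzero positions of its nonzero vectors. Their number equals its dimension. Let $P_\phi(x)$ be the set of pivots of $W_S$ if $x$ lies in the piece $S$, and let it be empty if $x$ is uncovered. Then $|P_\phi(x)|\le q$.

### 5.3 Coherent pairs

Fix a map $\pi:[D]\to[D]$. For keys $x,y$, define the tuple of $s\times s$ matrices
$$G(x,y)=\bigl(x_a^{\top}y_{\pi(a)}\bigr)_{a\in[D]}\in\mathbb F_2^h.$$
The pair $(x,y)$ is ***coherent*** if these $D$ matrices are all equal. In that case, write $A(x,y)$ for their common value. Let $\nu$ be the uniform measure on coherent pairs.

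For a tuple $\Lambda=(\Lambda_a)_{a\in[D]}$ of $s\times s$ matrices over $\mathbb F_2$, let $\chi_\Lambda(x,y)=(-1)^{\langle\Lambda,G(x,y)\rangle}$, using the entrywise inner product. Let $\tilde\Lambda$ be the $Ds\times Ds$ matrix with $\Lambda_a$ in block $(a,\pi(a))$ and zeros elsewhere. Then $\langle\Lambda,G(x,y)\rangle=\langle x\tilde\Lambda,y\rangle$.

Expanding the square shows that, for every nonempty $S\subseteq\mathcal K$ and every column $\xi$ of $\tilde\Lambda$,
$$\mathop{\mathbb E}_{y\sim\mu}\Bigl(\mathop{\mathbb E}_{x\in S}\chi_\Lambda(x,y)\Bigr)^2=\Pr_{x,x'\in S}\bigl[x\tilde\Lambda=x'\tilde\Lambda\bigr]\le\max_z\Pr_{x\in S}[x\xi=z].\tag{2}$$
The symmetric statement holds for the rows of $\tilde\Lambda$, with $x$ and $y$ exchanged.

**Lemma 6 (Coherent pairs mix).** *A uniformly random pair is coherent with probability at least $2^{s^2-h}$. If $S,S'\subseteq\mathcal K$ and $p=\mu(S)\mu(S')$, then*
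$$\nu(S\times S')\le\min\bigl\{2^hp,\;p+2^{-h}\sqrt p\bigr\}.$$

*Proof.* Coherence means that $G(x,y)$ lies in a certain subspace $\mathcal D$ of dimension $s^2$. Its indicator is therefore $2^{s^2-h}\sum_{\Lambda\in\mathcal D^\perp}\chi_\Lambda$. We have $\chi_0=1$ and $\mathbb E\chi_\Lambda=\Pr[x\tilde\Lambda=0]\ge0$. This proves the first claim, and with it the bound $2^hp$.

For $\Lambda\ne0$, choose a nonzero column $\xi$ of $\tilde\Lambda$. The right side of (2) is then at most $2^{-k}/\mu(S)$. Cauchy–Schwarz gives
$$\bigl|\mathbb E[1_S(x)1_{S'}(y)\chi_\Lambda(x,y)]\bigr|\le2^{-k/2}\sqrt p.$$
Summing over $\mathcal D^\perp$ and dividing by the probability of coherence yields $\nu(S\times S')\le p+2^{h-k/2}\sqrt p$. Finally, $k\ge4h$. ∎

A ***strategy*** consists of two maps $\phi,\psi:\mathcal K\to\{0,1\}^B$ and a map $\mathcal L$ that assigns to each pair of $B$-bit strings a list of at most $2^{s^2/4}$ matrices of size $s\times s$. For $b\in[D]$, put $I_b=\pi^{-1}(b)\times[s]$ and $J_b=\{b\}\times[s]$. The ***overlap*** of a pair is
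$$\operatorname{ov}(x,y)=\sum_{b\in[D]}|P_\phi(x)\cap I_b|\cdot|P_\psi(y)\cap J_b|.$$
It counts the pairs of pivots whose labels satisfy $\pi$. The strategy ***cheats*** on a coherent pair if
$$A(x,y)\in\mathcal L(\phi(x),\psi(y))\qquad\text{and}\qquad\operatorname{ov}(x,y)\le s^2/4.$$

**Lemma 7 (Cheating is rare).** *Every strategy cheats on a set of $\nu$-measure at most $2^{1-s^2/2}$.*

*Proof.* Let $S$ be a piece of $\phi$ and $S'$ a piece of $\psi$. Both the list and the overlap are constant on $S\times S'$. Call $\Lambda$ *known* to $(S,S')$ if all columns of $\tilde\Lambda$ lie in $W_S$ and all its rows lie in $W_{S'}$.

First we count the known $\Lambda$. Let $W_b$ consist of the vectors in $W_S$ supported on $I_b$, and let $W'_b$ consist of the vectors in $W_{S'}$ supported on $J_b$. The matrix $\tilde\Lambda$ is supported on the rectangles $I_b\times J_b$, which share no rows or columns. If $\Lambda$ is known, its $b$th rectangle therefore lies in $W_b\otimes W'_b$. Every pivot of $W_b$ is a pivot of $W_S$ lying in $I_b$, and likewise for $W'_b$. Hence $\sum_b\dim W_b\dim W'_b\le\operatorname{ov}$, and at most $2^{\operatorname{ov}}$ tuples are known.

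Next we bound the other characters. Put $c_\Lambda(S,S')=|\mathbb E_{x\in S,y\in S'}\chi_\Lambda(x,y)|$. If some column of $\tilde\Lambda$ lies outside $W_S$, then (2) and Lemma 5 give
$$\sum_{S'}\mu(S')\,c_\Lambda(S,S')\le\mathop{\mathbb E}_{y\sim\mu}\Bigl|\mathop{\mathbb E}_{x\in S}\chi_\Lambda(x,y)\Bigr|\le2^{-k/4}.$$
Adding the symmetric bound for rows, we obtain for each fixed $\Lambda$
$$\sum_{(S,S'):\ \Lambda\text{ not known}}\mu(S)\mu(S')\,c_\Lambda(S,S')\le2^{1-k/4}.\tag{3}$$

By Fourier inversion, $G$ takes any given value on $S\times S'$ with probability at most $2^{-h}\sum_\Lambda c_\Lambda(S,S')$. Cheating on $S\times S'$ requires $\operatorname{ov}\le s^2/4$, and requires $G$ to take one of at most $2^{s^2/4}$ values. Sum over the pairs of pieces, apply (3), and add the uncovered keys. A uniformly random pair is then coherent and cheated on with probability at most
$$2^{s^2/4}\bigl(2^{s^2/4-h}+2^{1-k/4}\bigr)+2^{1-k}.$$
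Dividing by the probability of coherence, which is at least $2^{s^2-h}$, gives at most $2^{-s^2/2}+2^{h+2-k/4}\le2^{1-s^2/2}$. ∎

### 5.4 Sparse gadgets

A ***gadget*** for $\pi$ is a list of $dR$ coherent pairs, called ***links***. We view it as a bipartite multigraph on two copies of $\mathcal K$. It is ***good*** if it has three properties.

- **(G1)** For all $S,S'\subseteq\mathcal K$, the fraction of links in $S\times S'$ is at most $\mu(S)\mu(S')+D^{-2}$.
- **(G2)** Every set of $j\le R/d^5$ vertices spans at most $4j$ links.
- **(G3)** Every strategy cheats on at most one tenth of the links.

**Lemma 8 (Random gadgets are good).** *If the links are drawn independently from $\nu$, the gadget is good with probability $1-o(1)$ as $D\to\infty$, uniformly in $\pi$.*

*Proof.* For (G1), Lemma 6 gives $\nu(S\times S')\le\mu(S)\mu(S')+D^{-2}/2$. By Hoeffding's inequality, a fixed pair of sets fails with probability at most $\exp(-dRD^{-4}/2)=\exp(-D^2R/2)$. There are $4^R$ pairs of sets.

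For (G2), fix a set of $j\ge1$ vertices and put $\delta=j/R$. A link lies inside it with probability at most $2\delta^{3/2}$. This follows from the first bound of Lemma 6 when $\delta\le2^{-2h}$, and from the second otherwise. The probability of failure for size $j$ is thus at most
$$\binom{2R}{j}\binom{dR}{4j}\bigl(2\delta^{3/2}\bigr)^{4j}\le\Bigl(\frac{e^5d^4\delta}{8}\Bigr)^j\le\Bigl(\frac{19}{d}\Bigr)^j.$$
The sum over $j\ge1$ is $o(1)$.

For (G3), Lemma 7 shows that a fixed strategy cheats on more than a tenth of the links with probability at most
$$2^{dR}\bigl(2^{1-s^2/2}\bigr)^{dR/10}\le2^{-ds^2R/30}=2^{-D^{10}R/30}.$$
The number of strategies is at most $2^{2BR}\cdot2^{2^{2B+s^2}}\le2^{(2B+1)R}$, because $2B+s^2\le\lg R$. Since $B\le D^{10}/100$, a union bound finishes the proof. ∎

### 5.5 The reduction

Given a Label Cover instance, choose a gadget for $\pi_e$ on each edge $e$. The rows of $M$ are the triples $(u,x,i)\in U\times\mathcal K\times[s]$, and its columns are the triples $(v,y,j)\in V\times\mathcal K\times[s]$. Thus $N=|U|Rs$.

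The $s$ rows or columns that share a vertex and a key form a ***bundle***. For each edge $e=uv$ and each link $(x,y)$ of its gadget, place $A(x,y)$ in the block between the bundles $(u,x)$ and $(v,y)$. All other entries are zero. The reduction outputs $\mathrm{Cube}(M)$.

**Lemma 9 (Completeness).** *If a labeling $\sigma$ satisfies all edges, then $\mathrm{Cube}(M)$ can be solved in $O(kN)$ moves.*

*Proof.* Define a matrix $M_1$ over $\mathbb F_2$ by
$$M_1\bigl((u,x,i),(v,y,j)\bigr)=\langle x_{\sigma(u),i},\,y_{\sigma(v),j}\rangle.$$
It is a sum modulo 2 of $k$ rectangles, one for each coordinate of the vectors. Since $\alpha^2=1$, Lemma 1 performs $\alpha^{M_1}$ in $O(kN)$ moves.

Let $M_2$ be $1$ on the blocks that come from links, and $0$ elsewhere. It is a disjoint union of at most $|U|D\cdot dR$ squares of side $s$. Lemma 1 performs $\beta^{M_2}$ in $O(|U|DdRs)=O(kN)$ moves.

On the block of a link $(x,y)$ of an edge $uv$, coherence and $\pi_e(\sigma(u))=\sigma(v)$ give $x_{\sigma(u)}^\top y_{\sigma(v)}=A(x,y)$. Hence $M=M_1\wedge M_2$. By (1), the commutator of the two sequences performs $\tau^M$. ∎

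**Lemma 10 (Soundness).** *Suppose that at least half of the edges have good gadgets, and that a program with at most $CkN$ instructions computes $M$. Then some labeling satisfies more than a $D^{-\kappa}$ fraction of the edges.*

*Proof.* We compress the instructions of each bundle into $B$ bits, show that these bits nearly determine most linked blocks, and read labels from the pivots.

*Step 1: sketches.* A bundle or vertex owns the instructions of its rows or columns. Call a vertex *cheap* if it owns at most $wR/10=10CkRs$ instructions. At most $|U|/10$ vertices are not cheap, and they meet at most a tenth of the edges. Call an edge *usable* if its gadget is good and both ends are cheap. At least $2/5$ of the edges are usable.

Call a bundle *light* if it owns at most $w$ instructions. At a cheap vertex, all but at most a tenth of the bundles are light.

The ends of a usable edge $e$ together own at most $wR/5$ instructions. Cut the program into consecutive *epochs of $e$*, each containing at most $R/d^5$ of these instructions. At most $wd^5\le D^{40}$ epochs are needed. At each vertex, overlay the cuts from all its usable edges. This divides the program into at most $D^{41}$ intervals for that vertex.

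The *sketch* of a light bundle lists its instructions in order. For each one it records the owner's position in the bundle, the group element, and the interval containing the instruction. There are at most $s\cdot24!\cdot D^{41}<D^{44}$ possible records. Padded with blanks, the sketch fits in $B$ bits. Give all other bundles the empty sketch. We obtain one map $\phi_z:\mathcal K\to\{0,1\}^B$ for each vertex $z$, shared by all edges at $z$.

*Step 2: short lists.* Fix a usable edge $e=uv$, and identify the vertices of its gadget with the bundles at $u$ and $v$. Let $w_\eta(x)$ be the number of instructions that bundle $x$ owns in epoch $\eta$. For a row bundle $x$ and a column bundle $y$, put
$$t(x,y)=\sum_\eta\min\{w_\eta(x),w_\eta(y)\}.$$

If both bundles are light, their sketches determine $t(x,y)$. They also determine the order of the two bundles' instructions, except for how these interleave within each epoch. The number of possible interleavings is
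$$\prod_\eta\binom{w_\eta(x)+w_\eta(y)}{w_\eta(x)}\le(2w)^{t(x,y)}.$$
Each interleaving determines the entire block computed by the program.

Let $\mathcal L$ map a pair of sketches to the list of these possible blocks when $t\le10w/d$. In all other cases, let the list be empty. Since
$$(10w/d)\lg(2w)=O(CD^3\lg D)\le s^2/4,$$
the triple $(\phi_u,\phi_v,\mathcal L)$ is a strategy.

We claim that $t$ is small on most links. For $j\ge1$, let $Z_{\eta,j}$ be the set of bundles at $u$ or $v$ that own at least $j$ instructions in epoch $\eta$. It has at most $R/d^5$ members, so (G2) applies:
$$\sum_{\text{links }(x,y)}t(x,y)=\sum_\eta\sum_{j\ge1}\#\{\text{links inside }Z_{\eta,j}\}\le4\sum_\eta\sum_{j\ge1}|Z_{\eta,j}|\le wR.$$
Thus at most a tenth of the $dR$ links have $t>10w/d$. By (G1), the fraction of links with an end that is not light is at most $2(1/10+D^{-2})\le3/10$.

On the remaining links, which are at least $6/10$ of the total, the list contains $A(x,y)$, because the program computes $M$. By (G3), at least half of all links have overlap greater than $s^2/4$. Therefore
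$$\mathop{\mathbb E}_{\text{links }(x,y)}\operatorname{ov}(x,y)\ge s^2/8.\tag{4}$$

*Step 3: labels.* Independently for each vertex $z$, choose a uniformly random key $x$, and give $z$ the label $a$ with probability $|P_{\phi_z}(x)\cap(\{a\}\times[s])|/q$. These probabilities sum to at most 1. With the remaining probability, use label 1.

For a usable edge $uv$, define functions with values in $[0,1]$ by
$$f_b(x)=|P_{\phi_u}(x)\cap I_b|/q,\qquad g_b(y)=|P_{\phi_v}(y)\cap J_b|/q.$$
The edge is satisfied with probability at least $\sum_b(\mathbb E_\mu f_b)(\mathbb E_\mu g_b)$. Integrating (G1) over the level sets of $f_b$ and $g_b$ gives
$$\mathop{\mathbb E}_{\text{links }(x,y)}f_b(x)g_b(y)\le(\mathbb E_\mu f_b)(\mathbb E_\mu g_b)+D^{-2}.$$
Sum over $b$ and apply (4). The edge is satisfied with probability at least $s^2/(8q^2)-1/D$. The first term is $\Omega(D^{-2\kappa/3}/\lg^2D)$, so this probability exceeds $3D^{-\kappa}$ for large $D$.

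At least $2/5$ of the edges are usable. The expected fraction of satisfied edges therefore exceeds $D^{-\kappa}$. ∎

*Proof of Theorem 1.* For a satisfiable formula, Lemma 9 gives $\mathrm{OPT}=O(kN)$. For an unsatisfiable formula, Lemmas 2 and 10 give $\mathrm{OPT}>CkN-n$, provided that at least half of the gadgets are good. The term $n=O(N)$ accounts for Section 3.3. So the gap is $\Omega(C)$ for both puzzles.

For (a), fix $D$ large enough that the gap exceeds $f$. There are finitely many maps $\pi:[D]\to[D]$, and each has a good gadget by Lemma 8. Exhaustive search finds these gadgets in time independent of the formula. The reduction is thus deterministic and runs in polynomial time.

For (b), take the largest $D=15^r$ with $D^{10}\le\lg\ell$. Then $R\le\ell$ and $r=O(\lg\lg\ell)$. Sample each gadget after listing the coherent pairs for its edge. By Lemma 8 and Markov's inequality, at least half of the gadgets are good with probability $1-o(1)$.

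The running time and the side length $n$ are at most $\ell^{O(\lg\lg\ell)}$. Hence $\lg n=O(\lg\ell\,\lg\lg\ell)$, while $C=\Omega((\lg\ell)^{\kappa/30})$. For large $\ell$, the gap exceeds $(\lg n)^{\kappa/31}$. ∎

The solutions in Lemmas 3 and 9 return every sticker to its exact original position. Theorems 1 and 2 therefore also hold for the group version of the puzzle [6], in which all stickers are distinguishable.

## 6 An $O(n/\lg n)$-Approximation Algorithm

When OPT is at least linear in $n$, the solver of [14] already achieves the required factor. For smaller OPT, we identify indices that need not be turned at all.

Every permutation of $[m]$ acts on sticker positions by relabeling their indices, and this maps each face to itself. Call two indices ***twins*** if exchanging them leaves the configuration unchanged. This is an equivalence relation, computable in polynomial time. Every permutation of a twin class preserves the configuration.

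For a list $J$ of distinct indices, the stickers whose indices all lie in $J$ form a smaller cube, the ***subcube*** on $J$. We number its indices in the order of the list. Moves with an index outside $J$ fix this subcube, and all other moves act on it as ordinary moves.

**Lemma 11 (Solving short scrambles).** *If $1\le\mathrm{OPT}<m/2$, a solution with $O(\mathrm{OPT}^2/\lg(\mathrm{OPT}+2))$ moves can be found in polynomial time.*

*Proof.* Let $Z_0$ be the set of indices unused by some optimal solution, so $|Z_0|>m/2$. Exchanging two members of $Z_0$ commutes with that solution and preserves the solved cube. Hence they are twins. The largest twin class $Z$ therefore contains $Z_0$, and $I=[m]\setminus Z$ has size $t\le\mathrm{OPT}$.

First we solve all stickers with at most one index in $I$. Choose distinct $z_1,z_2\in Z$, and define the *type* of $i\in I$ as the configuration of the subcube on $(z_1,z_2,i)$. There are $O(1)$ types. Let $J$ list one representative of each type that occurs.

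The subcube on $(z_1,z_2,J)$ has bounded size, and its configuration does not depend on the choice of $z_1,z_2$. Choosing them in $Z_0$ and restricting the optimal solution shows that this subcube can be solved without moves of index $z_1$ or $z_2$. Breadth-first search finds such a solution with $O(1)$ moves.

Replace each move of index $j\in J$ by the corresponding moves for all indices of the same type as $j$. The resulting sequence has $O(t+1)$ moves. For distinct $z,z'\in Z$ and $i\in I$, the subcube on $(z,z',i)$ starts in the same configuration as its representative and undergoes the same moves. So it ends solved, as does each subcube on $(z,z')$. All these subcubes contain the corners, so they agree on the color of each face.

It remains to solve the orbits $O(i,j)$ with distinct $i,j\in I$, so assume $t\ge2$. Each orbit has four stickers of each color, and can therefore be solved by an even permutation. For each $g\in A_{24}$ in turn, consider the pairs $(i,j)$ that need $g$.

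Split the rows $I$ into strips of height at most $\lceil\frac12\lg t\rceil$. Within a strip, group the columns by which of their entries need $g$. This partitions those entries into rectangles whose side lengths total $O(t+\sqrt t\lg t)=O(t)$ per strip. The rectangles avoid the diagonal, so their two sides are disjoint and Lemma 1 applies. The total over all strips and all $g$ is $O(t^2/\lg t)$ moves, and no other sticker is disturbed. ∎

*Proof of Theorem 3.* If the cube is solved, return the empty sequence. Otherwise, run both the procedure of Lemma 11 and the polynomial-time $O(n^2/\lg n)$-move solver of [14]. Discard the first if it fails, and return the shorter valid solution. If $\mathrm{OPT}<m/2$, the first has length $O(\mathrm{OPT}\cdot n/\lg n)$. If $\mathrm{OPT}\ge m/2$, the second does. ∎

## 7 Conclusion and Future Work

Polynomial-time solvers come within a small constant of optimal on almost all configurations [14]. Unless P = NP, they cannot guarantee any constant on all configurations. Under a standard cryptographic assumption, the best exponent of $n$ in their guarantee is exactly 1.

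We have not shown that the factor $n^{1-\varepsilon}$ is NP-hard, and Lemma 3 points to an obstacle for deterministic reductions. Suppose that every language in $\mathrm E=\mathrm{DTIME}(2^{O(\ell)})$ has logarithmic-depth circuits. Then every family of matrices constructible in time $\mathrm{poly}(N)$ gives cubes solvable in $N\lg^{O(1)}N$ moves. So even constructing harder matrix instances explicitly would prove a major circuit lower bound.

Two other questions remain. In the Wide Turn Metric a move affects many indices at once, so Lemma 2 does not apply; is solving still NP-hard? And on the $n\times n\times1$ cube the orbit group $S_4$ is solvable, so the proof of Lemma 3 does not apply; does that puzzle admit a much better approximation?
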